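\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Va}{\mathbf{a}}
\newcommand{\Vn}{\mathbf{n}}
\newcommand{\cd}{\Va\cdot\nabla}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\hK}{\widehat K}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\en}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Degree-Robust A Posteriori Error Estimates]{Parameter- and Degree-Robust A Posteriori Error Estimates for Stabilized Finite Element Methods}
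\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{guaranteed a posteriori error estimates, polynomial-degree robustness, stabilized finite element methods, convection-diffusion equations, reaction-diffusion equations}
\subjclass[2020]{65N30, 65N15, 65M15}

\begin{document}
\begin{abstract}
We construct an a posteriori error estimator for stationary and non-stationary convection-diffusion-reaction equations which is robust with respect to the convection, the reaction, and the polynomial degree at the same time. The upper bound contains no unknown constant. The generic constant in the lower bound depends only on the space dimension, which is arbitrary, and on the shape of the elements. The estimates hold for every conforming finite element approximation, whatever the stabilization. They rest on a right inverse of the divergence on vertex patches which preserves piecewise polynomials and is bounded both from $H^{-1}$ to $L^2$ and from $L^2$ to piecewise $H^1$.
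\end{abstract}
\maketitle

\section{Introduction}

Convection-dominated problems are discretized with many different stabilizations, and often with elements of high order. Tobiska and Verf\"urth \cite[Thm.~2.8, 3.6]{TV15} proved that one residual indicator controls the error of streamline diffusion, local projection, subgrid-scale, and continuous interior penalty schemes, uniformly in the convection and the reaction. Their lower bound deteriorates as the polynomial degree grows, and their upper bound contains an unspecified constant. Moreover, each scheme needs its own consistency estimate, which confines the interior penalty method to linear elements and the local projection scheme on parallelepipeds to orders not below the space dimension. In this article we keep their norms and their assumptions on the differential equation and remove these restrictions. For non-stationary problems we also drop the condition that limits mesh coarsening. The estimator arises from the residual indicator by subtracting a discontinuous polynomial flux, which is optimized on each vertex patch. A general stabilization is accounted for by one symmetric problem with linear elements. Most of the work goes into showing that a good polynomial flux exists for all parameters and degrees; this is done in Lemmas~\ref{L:dil}--\ref{L:patch} and~\ref{L:local}. Our main results are Theorem~\ref{T:stat} for the stationary equation and Theorem~\ref{T:nonstat} for the non-stationary one.

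The two kinds of robustness are well understood separately. For pure diffusion, equilibrated fluxes are degree-robust in two and three dimensions \cite{BPS09,EV20}, also in the parabolic case \cite{ESV17}, while the known two-sided bounds for residual indicators lose powers of the degree \cite{MW01}. Guaranteed and parameter-robust bounds are available for reaction-diffusion (cf.\ e.g.\ \cite{AV14,CFPV09,SV20}) and convection-diffusion equations (cf.\ e.g.\ \cite{ESV10}). Closest to the present work is the estimator of Smears and Vohral\'ik \cite{SV20}, which covers all degrees and dimensions but is proved efficient with a degree-dependent constant. For $hp$-estimates of singularly perturbed problems which track the dependence on the degree we refer to \cite{MW14,ZS11}, and for non-robust estimates for algebraic stabilizations to \cite{Jha21}. To our knowledge, two-sided estimates in several dimensions that are uniform in both the parameters and the degree are new even for the Galerkin discretization of $-\ep\Delta u+u=f$.

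\section{Stationary Convection-Diffusion Equations}\label{P:stat}

\subsection{Variational Problem}
Let $\Om\subset\rz^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain whose boundary is split into $\Ga_D$ and $\Ga_N$. We study
\begin{equation*}
-\ep\Delta u+\cd u+bu=f\ \text{ in }\Om,\qquad u=0\ \text{ on }\Ga_D,\qquad \ep\,\Vn\cdot\nabla u=g\ \text{ on }\Ga_N
\end{equation*}
under the hypotheses of \cite{TV15}, except that $\ep$ need not be small:
\begin{enumerate}
\item[(S1)] $\ep>0$, $f\in L^2(\Om)$, and $g\in L^2(\Ga_N)$;
\item[(S2)] $\Va\in W^{1,\infty}(\Om)^d$ and $b\in L^\infty(\Om)$;
\item[(S3)] $b-\frac12\Div\Va\ge\beta$ and $\norm{b}_\infty\le c_b\beta$ with constants $\beta,c_b\ge0$;
\item[(S4)] $\Ga_D$ has positive surface measure, and $\Va\cdot\Vn\ge0$ on $\Ga_N$.
\end{enumerate}
We put $\bar c=\max\{1,c_b\}$ and write $(\cdot,\cdot)_\omega$ and $\norm{\cdot}_\omega$ for the scalar product and norm of $L^2(\omega)$, omitting $\omega$ when it is clear. The space $H^1_D(\Om)$ consists of the $H^1$-functions with zero trace on $\Ga_D$. The weak solution $u\in H^1_D(\Om)$ satisfies $B(u,v)=\pair{\ell}{v}$ for all $v\in H^1_D(\Om)$, where
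\begin{equation*}
B(u,v)=\ep(\nabla u,\nabla v)+(\cd u+bu,v),\qquad \pair{\ell}{v}=(f,v)+(g,v)_{\Ga_N}.
\end{equation*}
The energy product, the energy norm, and its dual norm are
\begin{equation*}
\ip{v}{w}=\ep(\nabla v,\nabla w)+\beta(v,w),\quad \en{v}=\ip{v}{v}^{\frac12},\quad
\en{R}_*=\sup_{0\ne v\in H^1_D(\Om)}\frac{\pair{R}{v}}{\en{v}},
\end{equation*}
and $\en{\cdot}_\omega$ is the energy norm on a subset $\omega$. Integration by parts, (S3), and (S4) give, for $v,w\in H^1_D(\Om)$,
\begin{equation}\label{E:B}
B(v,v)\ge\en{v}^2,\qquad |B(v,w)-(\cd v,w)|\le\bar c\,\en{v}_{\operatorname{supp}w}\en{w}.
\end{equation}

\subsection{Discretization}\label{P:disc}
Let $\CT$ be an admissible partition of $\Om$ into simplices such that $\Ga_D$ is a union of faces. Faces are always closed and $(d-1)$-dimensional, and $\Sigma$ is their union. An element $K$ has diameter $h_K$, inradius $\varrho_K$, and exterior normal $\Vn_K$. The notation $x\lesssim y$ means $x\le cy$ with a constant that \emph{depends only on $d$ and the shape parameter} $\max_K h_K/\varrho_K$, and $x\simeq y$ means $x\lesssim y\lesssim x$. We denote by $P_k$ the polynomials of total degree at most $k$, by $RT_k=P_k^d+xP_k$ the Raviart--Thomas fields, and by $S^{k,0}_D(\CT)$ the functions in $H^1_D(\Om)$ that are piecewise in $P_k$.

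For a vertex $z$, let $\CT_z$ be the set of elements containing $z$, $\omega_z$ their union, $h_z$ its diameter, and $\lambda_z$ the piecewise linear nodal function. Since $\Om$ is Lipschitz, $\CT_z$ is connected through faces containing $z$. Further, $\#\CT_z\lesssim1$ and $h_K\simeq h_z$ for $K\in\CT_z$. The space $V_z$ consists of all $v\in H^1_D(\Om)$ that vanish outside $\omega_z$ and on the faces opposite to $z$. The norm $\en{R}_{*,z}$ is defined like $\en{R}_*$, with $V_z$ in place of $H^1_D(\Om)$.

In what follows, $u_\CT$ is an \emph{arbitrary} function in $S^{k,0}_D(\CT)$, $k\ge1$. Typically it solves, exactly or approximately,
\begin{equation}\label{E:scheme}
B(u_\CT,v_\CT)+S_\CT(u_\CT,v_\CT)=\pair{\ell}{v_\CT}\qquad\text{for all }v_\CT\in V(\CT),
\end{equation}
where $V(\CT)\subset S^{k,0}_D(\CT)$ and the stabilization $S_\CT$ may be nonlinear. All schemes of \cite[\S2.2]{TV15} are included. Indeed, if the scheme uses parallelepipeds, we take for $\CT$ the barycentric subdivision of its mesh and for $k$ the largest total degree.

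The estimator will simplify in two cases. Here $p\ge1$ is the degree used for the estimator.
\begin{enumerate}
\item[(C1)] $B(u_\CT,v)=\pair{\ell}{v}$ for all $v$ in the lowest order conforming space of an admissible, affine-equivalent, shape-regular partition $\CM$. The partition $\CT$ equals or refines $\CM$, and $h_M\le c_Sh_K$ whenever $K\subset M\in\CM$.
\item[(C2)] $u_\CT$ solves \eqref{E:scheme} with $V(\CT)\supset S^{1,0}_D(\CT)$ and the streamline diffusion term
\begin{equation*}
S_\CT(u_\CT,v_\CT)=\sum_{K\in\CT}\vartheta_K(-\ep\Delta u_\CT+\cd u_\CT+bu_\CT-f,\cd v_\CT)_K,
\end{equation*}
where $\vartheta_K\ge0$ and $\vartheta_K(p\norm{\Va}_{\infty;K}+h_K\norm{\nabla\Va}_{\infty;K})\le c_Sh_K$.
\end{enumerate}
Condition (C1) holds for the Galerkin method and for the local projection and subgrid-scale schemes covered by \cite[Lemmas~2.4, 2.5]{TV15}.

\subsection{Polynomial Fluxes}
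We first work on the reference simplex $\hK=\{x:x_i>0,\ \sum_ix_i<1\}$. Its face in $\{x_i=0\}$ is $F_i$, $1\le i\le d$, and the remaining face is $F_0$. Let $H$ be the space of all $v\in H^1(\hK)$ vanishing on $F_0$, with norm $\norm{\nabla v}$. For $N\subset\{1,\dots,d\}$ put
\begin{equation*}
H_N=\{v\in H: v=0\text{ on }F_i\text{ for all }i\notin N\}.
\end{equation*}
More generally, given a Euclidean space $W$ with subspaces $W_1,\dots,W_d$, consider
\begin{equation}\label{E:V}
V=\{v\in H\otimes W: v|_{F_i}\text{ takes values in }W_i,\ 1\le i\le d\}.
\end{equation}
The spaces $H_N$ correspond to $W=\rz$. Scalar operators act on $W$-valued functions component-wise. A functional $R\in V^*$ has \emph{degree $p$} if
\begin{equation*}
\pair{R}{v}=(r,v)_{\hK}+\sum_{i=1}^d(j_i,v)_{F_i}\qquad\text{with } r,j_i\in P_p\otimes W.
\end{equation*}
We call a bounded linear map $T:V^*\to L^2(\hK)^d\otimes W$ a \emph{flux operator} for $V$ if
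\begin{enumerate}
\item[(F1)] $(TR,\nabla v)=\pair{R}{v}$ for all $R\in V^*$ and $v\in V$;
\item[(F2)] $T$ is bounded from $L^2(\hK)\otimes W$ to $H^1(\hK)^d\otimes W$;
\item[(F3)] for every $p\ge0$, $T$ maps functionals of degree $p$ into $RT_p\otimes W$.
\end{enumerate}
Since one operator serves all degrees, its bounds are automatically degree-robust.

Our construction uses averages of dilations. For $\emptyset\ne S\subset\{1,\dots,d\}$ and $0<t\le1$, let $D_t$ be the diagonal matrix that multiplies the coordinates $x_i$, $i\in S$, by $t$. Extend $v\in L^2(\hK)$ by zero to the positive orthant. For $\gamma>-|S|/2$ define the operator $A_{S,\gamma}$, with $L^2$-adjoint $A_{S,\gamma}^*$, by
\begin{equation*}
A_{S,\gamma}v=\int_0^1t^{\gamma-1}\,v\circ D_t^{-1}\dx t,\qquad
A_{S,\gamma}^*w=\int_0^1t^{\gamma+|S|-1}\,w\circ D_t\dx t.
\end{equation*}
Composition with $D_t$ has norm at most $t^{-|S|/2}$ on $L^2(\hK)$ and on $H^1(\hK)$. Hence $A^*_{S,\gamma}$ is bounded on both spaces. For monomials we find
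\begin{equation}\label{E:symbol}
A_{S,\gamma}^*x^\alpha=\Bigl(\gamma+\sum_{i\in S}s_i\Bigr)^{-1}x^\alpha,\qquad s_i=\alpha_i+1,
\end{equation}
and we call the factor in \eqref{E:symbol} the symbol of $A_{S,\gamma}$. Polynomials are dense in $L^2(\hK)$. Therefore all these operators commute, and polynomial identities between their symbols hold for the operators too. We abbreviate
\begin{equation*}
A_i=A_{\{i\},1},\qquad Q_i=I-A_i,\qquad C_S=A_{S,0},\qquad C_i=C_{\{i\}}.
\end{equation*}

Suppose now that $\gamma>1-|S|/2$. Since $\norm{\nabla(v\circ D_t^{-1})}\le t^{|S|/2-1}\norm{\nabla v}$, the integral $A_{S,\gamma}v$ converges in $H$ for $v\in H$. The map $v\mapsto v\circ D_t^{-1}$ preserves each space \eqref{E:V}, and so does $A_{S,\gamma}$. A change of variables gives $(\rho,\nabla A_{S,\gamma}v)=(A_{S,\gamma}^\sharp\rho,\nabla v)$ with
\begin{equation*}
A_{S,\gamma}^\sharp\rho=\int_0^1t^{\gamma+|S|-1}D_t^{-1}\,\rho\circ D_t\dx t.
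\end{equation*}
This average of Piola transforms is bounded on $L^2(\hK)^d$ and $H^1(\hK)^d$ and preserves every $RT_p$. The condition on $\gamma$ holds for the operators $A_i$ and for the operators $C_S$ with $|S|=3$. Let $\CA$ be the algebra generated by these and $I$. Then each $Y\in\CA$ preserves all spaces \eqref{E:V}, and
\begin{equation}\label{E:sharp}
(\rho,\nabla Yv)=(Y^\sharp\rho,\nabla v)\qquad\text{for all }\rho\in L^2(\hK)^d,\ v\in H,
\end{equation}
where $Y^\sharp$ is bounded on $L^2(\hK)^d$ and $H^1(\hK)^d$ and preserves every $RT_p$.

\begin{LEM}[Separation of boundary conditions]\label{L:dil}
\textup{(a)} For $l\notin N$, the operator $Q_l$ is an isomorphism from $H_{N\cup\{l\}}$ onto $H_N$ with inverse $I+C_l$.

\textup{(b)} There are operators $Y_N\in\CA$, indexed by the sets $N$ with two elements, such that $Y_NH\subset H_N$ and $\sum_NY_N=I$.
\end{LEM}

\begin{proof}
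(a) The symbols of $Q_l$ and $I+C_l$ are $s_l/(s_l+1)$ and $(s_l+1)/s_l$. Thus the two operators are mutually inverse on $L^2(\hK)$. The same is true on $L^2(F_i)$, $i\ne l$, where we use the same formulas in $d-1$ variables. Dilation in $x_l$ leaves the trace on $F_l$ unchanged, so $Q_lv=0$ on $F_l$. Hence $Q_l$ maps $H_{N\cup\{l\}}$ boundedly into $H_N$.

Conversely, let $v\in H_N$. The substitution $\xi=x_l/t$ gives
\begin{equation*}
C_lv(x)=\int_{x_l}^\infty v(x_1,\dots,\xi,\dots,x_d)\,\frac{\mathrm{d}\xi}{\xi}.
\end{equation*}
Therefore $\partial_lC_lv=-v/x_l$ and $\partial_iC_lv=C_l\partial_iv$, $i\ne l$, on the orthant. By Hardy's inequality $\norm{v/x_l}\le2\norm{\partial_lv}$. Since $C_lv$ vanishes outside $\hK$, the function $w=(I+C_l)v$ lies in $H$ and depends boundedly on $v$. For $i\notin N\cup\{l\}$ we have $Q_l(w|_{F_i})=(Q_lw)|_{F_i}=v|_{F_i}=0$, and thus $w|_{F_i}=0$.

(b) For a set $S=\{i,l,m\}$ with three elements, comparison of symbols shows
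\begin{align*}
I-A_iA_lA_m&=Q_i+Q_lA_i+Q_mA_iA_l,\\
A_iA_lA_m&=(Q_iA_lA_m+Q_lA_iA_m+Q_mA_iA_l)\,C_S.
\end{align*}
Adding these equations we obtain $I=\sum_{n\in S}Q_nZ_n$ with $Z_n\in\CA$. Consider a term $Z\prod_{l\notin N}Q_l$ with $Z\in\CA$ and $|N|\ge3$. Multiplying it by this identity for some $S\subset N$ splits it into three terms of the same form, each with one element removed from $N$. We start with $I$ and $N=\{1,\dots,d\}$ and repeat until all sets have two elements. Let $Y_N$ be the sum of the terms belonging to $N$. By (a), it maps $H$ into $H_N$.
\end{proof}

\begin{LEM}[Flux operators on the reference simplex]\label{L:ref}
Every space \eqref{E:V} has a flux operator.
\end{LEM}

\begin{proof}
\emph{Step 1: the space $H_\emptyset=H^1_0(\hK)$.} Take a smooth function $\phi$ with integral one, supported in a ball in $\hK$. Costabel and McIntosh \cite[Cor.~3.4, Prop.~4.1]{CM10} proved that
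\begin{equation*}
\mathcal Pr(x)=\int\phi(y)\,(x-y)\int_0^1t^{d-1}r(y+t(x-y))\dx t\dx y
\end{equation*}
defines a bounded operator $H^s(\hK)\to H^{s+1}(\hK)^d$ for every real $s$, with $\Div\mathcal Pr=r$. The formula shows $\mathcal P(P_p)\subset RT_p$. Using $s=-1$ and $s=0$, we see that $T_\emptyset=-\mathcal P$ is a flux operator.

\emph{Step 2: a lifting from $F_1$.} We use the classical averaging construction (cf.\ e.g.\ \cite{BS87,DGS12}). Write $x=(x_1,x')$ and regard the interior of $F_1$ as a subset of $\rz^{d-1}$. Take a smooth $\phi_1$ with compact support in this set and with integral one, and put
\begin{equation*}
L\mu(x)=\int\phi_1(y)\,(-1,y)\,\mu(x'+x_1y)\dx y.
\end{equation*}
For smooth $\mu$ on $\rz^{d-1}$, this field is divergence-free and its exterior normal component on $F_1$ is $\mu$. Hence
\begin{equation}\label{E:lift}
(L\mu,\nabla v)_{\hK}=\pair{\mu}{v|_{F_1}}\qquad\text{for all }v\in H_{\{1\}}.
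\end{equation}
The Fourier transform of $L\mu$ in $x'$ is $\kappa(x_1\xi)\widehat\mu(\xi)$ with a Schwartz function $\kappa$. Every Schwartz function satisfies $\int_0^1|\kappa(x_1\xi)|^2\dx x_1\le c(1+|\xi|)^{-1}$. Applied to $\kappa$ and $\nabla\kappa$, this shows that $L$ is bounded from $H^{-1/2}(\rz^{d-1})$ to $L^2(\hK)^d$ and from $H^{1/2}(\rz^{d-1})$ to $H^1(\hK)^d$. For $x\in\hK$, the points $x'+x_1y$ stay in the interior of $F_1$. Consequently $L$ is defined, with the same bounds, on the spaces $H^{\mp1/2}(F_1)$ of restrictions. It maps $P_p$ into $P_p^d$. Finally, the trace maps $H_{\{1\}}$ onto $\widetilde H^{1/2}(F_1)$ with kernel $H_\emptyset$, and the dual of $\widetilde H^{1/2}(F_1)$ is $H^{-1/2}(F_1)$ \cite[Ch.~3]{McL00}. By density, \eqref{E:lift} holds for all $\mu\in H^{-1/2}(F_1)$.

\emph{Step 3: the spaces $H_N$.} We argue by induction on $|N|$. After renumbering, $N=N'\cup\{1\}$ with $1\notin N'$, and $H_{N'}$ has a flux operator $T_{N'}$. For $R\in H_N^*$ set
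\begin{equation*}
\rho=T_{N'}(R|_{H_{N'}}),\qquad \pair{G}{v}=\pair{R}{v}-(\rho,\nabla v)\quad\text{for }v\in H_N.
\end{equation*}
Then $G$ vanishes on $H_{N'}$. By Lemma~\ref{L:dil}(a), $Q=\prod_{l\in N'}Q_l$ maps $H_N$ isomorphically onto $H_{\{1\}}$ and $H_{N'}$ onto $H_\emptyset$. Thus $G\circ Q^{-1}$ vanishes on $H_\emptyset$, and there is a unique $\mu\in H^{-1/2}(F_1)$, depending linearly and boundedly on $R$, with
\begin{equation*}
\pair{G}{v}=\pair{\mu}{(Qv)|_{F_1}}\qquad\text{for all }v\in H_N.
\end{equation*}
We define $T_NR=\rho+Q^\sharp L\mu$. This operator is bounded, and \eqref{E:sharp} and \eqref{E:lift} give (F1).

Now let $R$ have degree $p$, or let $R=r\in L^2(\hK)$ and put $j_i=0$. In both cases $\rho=(\rho_1,\dots,\rho_d)$ is in $H^1(\hK)^d$, and integration by parts yields
\begin{equation*}
\pair{G}{v}=(r+\Div\rho,v)_{\hK}+\sum_{i\in N}(j_i+\rho_i,v)_{F_i}.
\end{equation*}
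Since $G$ vanishes on $H_{N'}$, all densities except the one on $F_1$ are zero. The operators $Q_l$ and $C_l^*$, $l\ne1$, commute with the trace on $F_1$. Therefore
\begin{equation*}
\mu=\Bigl(\prod_{l\in N'}(I+C_l^*)\,(j_1+\rho_1)\Bigr)\Big|_{F_1}.
\end{equation*}
If $R=r$, then $\mu$ is the trace of a function whose $H^1$-norm is at most $c\norm{r}$, and (F2) follows. If $R$ has degree $p$, then $(j_1+\rho_1)|_{F_1}$ has degree at most $p$ because $\rho\in RT_p$. By \eqref{E:symbol} so has $\mu$, and (F3) follows.

\emph{Step 4: the general case.} For $N=\{i,l\}$ put $V_N=V\cap(H_N\otimes W)$. Any two subspaces admit a common adapted basis, so let $(w_m)$ be a basis of $W$ containing bases of $W_i$ and $W_l$, and let $(w^m)$ be the dual basis. With $N_m=\{n\in N:w_m\in W_n\}$ we have $V_N=\bigoplus_mH_{N_m}w_m$. Hence
\begin{equation*}
\widetilde T_NR=\sum_m(T_{N_m}R_m)\otimes w^m,\qquad\text{where }\pair{R_m}{v}=\pair{R}{vw_m},
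\end{equation*}
is a flux operator for $V_N$. The operator $Y_N$ of Lemma~\ref{L:dil}(b) maps $V$ into $V_N$. Set $TR=\sum_NY_N^\sharp\widetilde T_N(R|_{V_N})$. Then, for $v\in V$,
\begin{equation*}
(TR,\nabla v)=\sum_N\bigl(\widetilde T_N(R|_{V_N}),\nabla Y_Nv\bigr)=\sum_N\pair{R}{Y_Nv}=\pair{R}{v}.
\end{equation*}
Boundedness, (F2), and (F3) are inherited from $\widetilde T_N$ and $Y_N^\sharp$.
\end{proof}

We return to the partition $\CT$ and consider functionals of the form
\begin{equation}\label{E:R}
\pair{R}{v}=(r,v)_\Om+(j,v)_\Sigma,\qquad r\in L^2(\Om),\ j\in L^2(\Sigma).
\end{equation}
Such a functional has degree $p$ if $r$ and $j$ are in $P_p$ on each element and face, respectively. Derivatives of discontinuous fields are taken element-wise. For $d\le3$, degree-robust $L^2$-bounds of the kind given next go back to \cite{BPS09,EV20}. We need in addition that the \emph{same} operator gains a derivative on $L^2$.

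\begin{LEM}[Flux operators on vertex patches]\label{L:patch}
For each vertex $z$ there is a linear map $T_z:V_z^*\to L^2(\omega_z)^d$ with $(T_zR,\nabla v)=\pair{R}{v}$ for all $v\in V_z$ and
\begin{equation*}
\norm{T_zR}_{\omega_z}\lesssim\sup_{0\ne v\in V_z}\frac{\pair{R}{v}}{\norm{\nabla v}}.
\end{equation*}
If $r\in L^2(\omega_z)$, then $T_zr$ is piecewise in $H^1$ and $\norm{\nabla T_zr}_{\omega_z}\lesssim\norm{r}_{\omega_z}$. If $R$ has degree $p$, then $T_zR$ is piecewise in $RT_p$.
\end{LEM}

\begin{proof}
By scaling we may assume $h_z=1$. Let $\Lambda_K$ be the set of the $d!$ affine bijections $\Phi$ from the closure of $\hK$ onto $K$ with $\Phi(0)=z$. Put $\Lambda=\bigcup_{K\in\CT_z}\Lambda_K$ and $W=\rz^\Lambda$. Define $W_i$ by the equations
\begin{equation*}
w_\Phi=w_{\Phi'}\ \text{ if }\Phi=\Phi'\text{ on }F_i,\qquad w_\Phi=0\ \text{ if }\Phi(F_i)\subset\Ga_D.
\end{equation*}
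Since $\#\Lambda\lesssim1$, the configuration $(W,W_1,\dots,W_d)$ belongs, up to numbering, to a finite list determined by $d$ and the shape parameter. Hence the associated space \eqref{E:V} has a flux operator $T$ both of whose norms are $\lesssim1$.

For $v\in V_z$ and $w\in V$ set
\begin{equation*}
(Uv)_\Phi=v\circ\Phi,\qquad (Mw)|_K=\frac1{d!}\sum_{\Phi\in\Lambda_K}w_\Phi\circ\Phi^{-1}.
\end{equation*}
Then $Uv\in V$ and $MUv=v$. Let $E$ be a common face of $K,K'\in\CT_z$. Each $\Phi\in\Lambda_K$ maps exactly one $F_i$, $i\ge1$, onto $E$, and it agrees there with exactly one $\Phi'\in\Lambda_{K'}$. This pairing is bijective, so the two traces of $Mw$ on $E$ coincide. Moreover, $Mw$ vanishes on the Dirichlet faces and on the faces opposite to $z$. Thus $M$ maps $V$ into $V_z$, with $\norm{\nabla Mw}\lesssim\norm{\nabla w}$.

If $R$ has degree $p$, then so has $R\circ M$. If $R=r\in L^2$, then $R\circ M$ is an $L^2$-function of norm $\lesssim\norm{r}$. With $\widehat\rho=T(R\circ M)$ we define
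\begin{equation*}
(T_zR)|_K=\sum_{\Phi\in\Lambda_K}|\det D\Phi|^{-1}D\Phi\;\widehat\rho_\Phi\circ\Phi^{-1}.
\end{equation*}
Then $(T_zR,\nabla v)=(\widehat\rho,\nabla Uv)=\pair{R}{MUv}=\pair{R}{v}$. The other claims hold because these Piola transforms preserve $RT_p$ and have norms $\lesssim1$ in $L^2$ and $H^1$.
\end{proof}

\subsection{A Posteriori Error Estimates}\label{P:est}
Put $e=u-u_\CT$. For a piecewise $H^1$ vector field $\sigma$, let $\J(\sigma)$ denote, on each face, the sum of $\sigma|_K\cdot\Vn_K$ over the adjacent elements. The residual $R_\CT=\ell-B(u_\CT,\cdot)=B(e,\cdot)$ has the form \eqref{E:R} with
\begin{equation*}
r=f+\ep\Delta u_\CT-\cd u_\CT-bu_\CT,\qquad j=g-\J(\ep\nabla u_\CT),
\end{equation*}
where $g$ is extended by zero. We start from a known equivalence (cf.\ \cite[Prop.~4.17]{Ver13}), with the constants written out.

\begin{LEM}[Equivalence of error and residual]\label{L:equiv}
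We have
\begin{align*}
\en{e}&\le\en{R_\CT}_*, & \en{\cd e}_*&\le(1+\bar c)\en{R_\CT}_*,\\
\en{R_\CT}_*&\le\bar c\,\en{e}+\en{\cd e}_*, & \en{R_\CT}_{*,z}&\le\bar c\,\en{e}_{\omega_z}+\en{\cd e}_{*,z}.
\end{align*}
\end{LEM}

\begin{proof}
Take $v=e$ in both parts of \eqref{E:B} and use the triangle inequality.
\end{proof}

It remains to estimate the dual norm of a general functional \eqref{E:R}. We use the weights
\begin{equation*}
\hslash_K=\min\Bigl\{\frac{h_K}{\pi\sqrt\ep},\frac1{\sqrt\beta}\Bigr\},\qquad
\nu_K^2=\frac{d\,\hslash_K^2+2\ep^{-\frac12}h_K\hslash_K}{\varrho_K}\simeq\ep^{-\frac12}\hslash_K,
\end{equation*}
with $1/\sqrt0=\infty$, and call $K$ \emph{diffusive} if $\hslash_K=h_K/(\pi\sqrt\ep)$. Let $\chi$ equal $\frac12$ on interior faces, $1$ on $\Ga_N$, and $0$ on $\Ga_D$. For a piecewise $H^1$ field $\sigma$ set
\begin{align*}
q_K(\sigma;R)&=\ep^{-\frac12}\norm{\sigma}_K+\hslash_K\norm{r+\Div\sigma}_K+\nu_K\norm{\chi(j-\J(\sigma))}_{\partial K},\\
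\delta_K(\sigma;R)&=\int_K(r+\Div\sigma)+\int_{\partial K}\chi(j-\J(\sigma)).
\end{align*}
Up to fixed factors and data approximation, $q_K(0;R_\CT)$ is the indicator of \cite{TV15}. Majorants which combine a flux term with equilibration defects are well known (cf.\ e.g.\ \cite{CFPV09,RS06,SV20}).

\begin{LEM}[Upper bound by an arbitrary flux]\label{L:upper}
If $\delta_K(\sigma;R)=0$ for all diffusive elements, then
\begin{equation*}
|\pair{R}{v}|\le\sum_{K\in\CT}q_K(\sigma;R)\en{v}_K\qquad\text{for all }v\in H^1_D(\Om).
\end{equation*}
\end{LEM}

\begin{proof}
For every $\sigma$, element-wise integration by parts gives
\begin{equation}\label{E:rep}
\pair{R}{v}=\sum_{K}\bigl[(\sigma,\nabla v)_K+(r+\Div\sigma,v)_K+(\chi(j-\J(\sigma)),v)_{\partial K}\bigr].
\end{equation}
Let $x_K$ be the incenter of $K$. The divergence theorem for $w^2(x-x_K)$ yields
\begin{equation}\label{E:trace}
\varrho_K\norm{w}_{\partial K}^2\le d\norm{w}_K^2+2h_K\norm{w}_K\norm{\nabla w}_K\qquad\text{for }w\in H^1(K).
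\end{equation}
With $[w]_K=\max\{\ep^{\frac12}\norm{\nabla w}_K,\hslash_K^{-1}\norm{w}_K\}$ we thus have $\norm{w}_{\partial K}\le\nu_K[w]_K$. The contribution of $K$ to \eqref{E:rep} is therefore bounded by $q_K(\sigma;R)[v]_K$. If $K$ is not diffusive, then $[v]_K\le\en{v}_K$. If $K$ is diffusive, we may first subtract from $v$ its mean value $v_K$. The Poincar\'e inequality $\norm{v-v_K}_K\le\pi^{-1}h_K\norm{\nabla v}_K$ for convex domains \cite{Beb03} then gives $[v-v_K]_K\le\en{v}_K$.
\end{proof}

Fix a degree $p\ge1$. The functional $\pi_pR$ is obtained by projecting $r$ and $j$ onto $P_p$ in $L^2$ of each element and face, and $\lambda_zR$ by multiplying them by $\lambda_z$. The data errors are
\begin{equation*}
\theta_K(R)=q_K(0;R-\pi_pR),\quad \theta_z(R)^2=\sum_{K\in\CT_z}\theta_K(R)^2,\quad \theta(R)^2=\sum_{K\in\CT}\theta_K(R)^2.
\end{equation*}
Let $X_z$ be the space of fields that belong to $RT_{p+1}$ on each $K\in\CT_z$, have zero normal component on the faces opposite to $z$, and vanish outside $\omega_z$. No continuity is imposed. Finally, let $q_z(\sigma;R)^2$ be the sum over $K\in\CT_z$ of the squares of the three terms in $q_K(\sigma;R)$. Then $q_z$ is a Hilbertian seminorm of the pair $(\sigma,R)$. Note that, for $\sigma\in X_z$,
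\begin{equation}\label{E:outside}
q_K(\sigma;\lambda_zR)=\delta_K(\sigma;\lambda_zR)=0\qquad\text{if }K\notin\CT_z.
\end{equation}

\begin{LEM}[Robust local fluxes]\label{L:local}
For every functional \eqref{E:R} and every vertex $z$ there is a field $\sigma\in X_z$ with
\begin{equation}\label{E:local}
q_z(\sigma;\lambda_zR)\lesssim\en{R}_{*,z}+\theta_z(R).
\end{equation}
If $R$ vanishes on $S^{1,0}_D(\CT)$, then $\sigma$ can be chosen such that, in addition, $\delta_K(\sigma;\lambda_zR)=0$ for all diffusive elements.
\end{LEM}

\begin{proof}
Write $h=h_z$ and $m=\min\{\ep^{-\frac12}h,\beta^{-\frac12}\}$. On $\CT_z$ we have $\hslash_K\simeq m$ and $\nu_K^2\simeq\ep^{-\frac12}m$. Norms without subscript refer to $\omega_z$.

\emph{Step 1: reduction to polynomial data.} Lemma~\ref{L:upper} with $\sigma=0$ gives $\en{R-\pi_pR}_{*,z}\le\theta_z(R)$. Also $q_z(0;\lambda_z(R-\pi_pR))\le\theta_z(R)$. For \eqref{E:local} we may therefore assume that $R$ has degree $p$.

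\emph{Step 2: splitting of the flux.} Put $\CN=\en{R}_{*,z}$, and let $w\in V_z$ satisfy $\ip{w}{\cdot}=R$ on $V_z$, so that $\en{w}=\CN$. The field $\rho=T_zR$ is piecewise in $RT_p$. By linearity it is the sum of the fields $\rho^0=T_z(\ep(\nabla w,\nabla\,\cdot\,))$ and $\rho^1=T_z(\beta w)$, which need not be polynomial. Lemma~\ref{L:patch} gives
\begin{equation}\label{E:split}
\norm{\rho^0}\lesssim\ep\norm{\nabla w}\le\ep^{\frac12}\CN,\qquad \norm{\nabla\rho^1}\lesssim\beta\norm{w}\le m^{-1}\CN.
\end{equation}
Let $\Sigma_z$ be the union of the faces that contain $z$ and do not lie in $\Ga_D$. Integrating by parts in the defining property of $T_z$, we get $r=-\Div\rho$ in each $K\in\CT_z$, as well as $j=\J(\rho)$ and $\J(\rho^1)=0$ on $\Sigma_z$.

\emph{Step 3: smoothing at the length scale $\ep^{\frac12}m$.} We average over contractions, a device familiar from the interpolation theory of polynomial spaces (cf.\ e.g.\ \cite{KMR23}). Choose $0\le\phi_K\in C_c^\infty(\operatorname{int}K)$ with integral one and $\norm{\nabla\phi_K}_{L^1}\lesssim h^{-1}$. With $t=\ep^{\frac12}m/(2h)\in(0,\frac12]$ set
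\begin{equation*}
\mathcal Sv(x)=\int_K\phi_K(y)\,v((1-t)x+ty)\dx y\qquad\text{for }x\in K\in\CT_z.
\end{equation*}
This operator preserves $RT_p$ on each element and satisfies
\begin{equation}\label{E:smooth}
\norm{\mathcal Sv}_K+th\norm{\nabla\mathcal Sv}_K\lesssim\norm{v}_K,\qquad
\norm{v-\mathcal Sv}_K+th\norm{\nabla\mathcal Sv}_K\lesssim th\norm{\nabla v}_K
\end{equation}
for $v\in L^2(K)$ and $v\in H^1(K)$, respectively. Indeed, for $s\le\frac12$ and $y\in K$, composition with $x\mapsto(1-s)x+sy$ has norm at most $2^{d/2}$ on $L^2(K)$. For the gradient in the first bound, replace $\nabla_x$ under the integral by $\frac{1-t}{t}\nabla_y$ and integrate by parts. For $v-\mathcal Sv$, integrate the $s$-derivative of $v((1-s)x+sy)$ over $(0,t)$.

Put $\xi=\mathcal S\rho-\rho^1=\mathcal S\rho^0-(\rho^1-\mathcal S\rho^1)$. From \eqref{E:split} and \eqref{E:smooth} we obtain
\begin{equation*}
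\norm{\xi}\lesssim\ep^{\frac12}\CN,\qquad\norm{\nabla\xi}\lesssim m^{-1}\CN.
\end{equation*}
Since $\ep^{\frac12}m\le h$, inequality \eqref{E:trace} gives $\norm{\xi}_{\partial K}^2\lesssim\ep^{\frac12}m^{-1}\CN^2$ for $K\in\CT_z$. The field $\widetilde\sigma=\rho-\mathcal S\rho$ is piecewise in $RT_p$ and satisfies
\begin{equation*}
\widetilde\sigma=\rho^0-\xi,\qquad r+\Div\widetilde\sigma=-\Div(\xi+\rho^1),\qquad j-\J(\widetilde\sigma)=\J(\xi)\ \text{ on }\Sigma_z.
\end{equation*}
Consequently,
\begin{equation*}
\ep^{-1}\norm{\widetilde\sigma}^2+m^2\norm{r+\Div\widetilde\sigma}^2+\ep^{-\frac12}m\norm{j-\J(\widetilde\sigma)}_{\Sigma_z}^2\lesssim\CN^2.
\end{equation*}
Now take $\sigma=\lambda_z\widetilde\sigma\in X_z$. The face defect $\lambda_zj-\J(\sigma)$ equals $\lambda_z(j-\J(\widetilde\sigma))$ on $\Sigma_z$ and vanishes on the faces opposite to $z$. The element defect is $\lambda_z(r+\Div\widetilde\sigma)+\nabla\lambda_z\cdot\widetilde\sigma$, and $m|\nabla\lambda_z|\lesssim\ep^{-\frac12}$. This proves \eqref{E:local}.

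\emph{Step 4: the constraints.} Let $R$ be any functional \eqref{E:R} vanishing on $S^{1,0}_D(\CT)$, and let $\sigma$ satisfy \eqref{E:local}. By \eqref{E:outside} we may assume that $\CT_z$ contains a diffusive element. Then $m\simeq\ep^{-\frac12}h$, and the Cauchy--Schwarz inequality shows that $\delta_K=\delta_K(\sigma;\lambda_zR)$ satisfies
\begin{equation*}
|\delta_K|\lesssim\ep^{\frac12}h^{\frac d2-1}q_z(\sigma;\lambda_zR).
\end{equation*}
Take a spanning tree of the face-adjacency graph of $\CT_z$. If a Dirichlet face contains $z$, let its element be the root. Otherwise choose any root; in this case $\lambda_z\in S^{1,0}_D(\CT)$, and the divergence theorem gives $\sum_K\delta_K=\pair{R}{\lambda_z}=0$.

Starting at the leaves, prescribe the flux from each element $K$ to its parent such that the total outflow of $K$ is $-\delta_K$. At the root, use the Dirichlet face in the first case; in the second case the outflow is already correct. Set all other fluxes to zero. This defines a piecewise $RT_0$ field $\sigma^0\in X_z$ with $\int_K\Div\sigma^0=-\delta_K$ and $\chi\J(\sigma^0)=0$. Its face fluxes are bounded by $\sum_K|\delta_K|$, so scaling gives
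\begin{equation*}
\norm{\sigma^0}+h\norm{\Div\sigma^0}\lesssim h^{1-\frac d2}\sum_K|\delta_K|\lesssim\ep^{\frac12}q_z(\sigma;\lambda_zR).
\end{equation*}
Hence $\sigma+\sigma^0$ satisfies both the constraints and \eqref{E:local}.
\end{proof}

We can now define the estimator of a functional \eqref{E:R}. First determine $\psi\in S^{1,0}_D(\CT)$ from
\begin{equation}\label{E:psi}
\ip{\psi}{v}=\pair{R}{v}\qquad\text{for all }v\in S^{1,0}_D(\CT).
\end{equation}
The functional $R'=R-\ip{\psi}{\cdot}$ vanishes on $S^{1,0}_D(\CT)$. It has the form \eqref{E:R}, with densities $r-\beta\psi$ and $j-\J(\ep\nabla\psi)$, and it has the same data errors as $R$. Next, for each vertex solve the strictly convex quadratic problem
\begin{equation*}
\sigma_z=\operatorname{argmin}\bigl\{q_z(\sigma;\lambda_zR')^2:\ \sigma\in X_z,\ \delta_K(\sigma;\lambda_zR')=0\text{ for diffusive }K\in\CT_z\bigr\},
\end{equation*}
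which is feasible by Lemma~\ref{L:local}. Finally set
\begin{equation}\label{E:eta}
\eta_K(R)=q_K\Bigl(\sum_z\sigma_z;R'\Bigr),\qquad \eta(R)^2=\en{\psi}^2+\sum_{K\in\CT}\eta_K(R)^2.
\end{equation}
The localization by $\lambda_z$ follows \cite{BPS09,DM99}. Problem \eqref{E:psi} is Verf\"urth's device for evaluating the dual norm of a convective derivative \cite[Lemma~6.18]{Ver13}, applied here to the whole residual.

\begin{LEM}[Bounds for the residual]\label{L:res}
Every functional \eqref{E:R} satisfies
\begin{equation*}
\en{R}_*\le\eta(R)\lesssim\en{R}_*+\theta(R),\qquad
\eta_K(R)\lesssim\sum_{z\in K}\bigl[\en{R}_{*,z}+\en{\psi}_{\omega_z}+\theta_z(R)\bigr].
\end{equation*}
\end{LEM}

\begin{proof}
The function $\psi$ is the energy projection of the Riesz representative of $R$. Hence $\en{R}_*^2=\en{\psi}^2+\en{R'}_*^2$. Because of $\sum_z\lambda_z=1$ and \eqref{E:outside}, Lemma~\ref{L:upper} applies to $R'$ and $\sum_z\sigma_z$. This proves $\en{R}_*\le\eta(R)$.

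For the same reasons, $\eta_K(R)\le\sqrt3\sum_{z\in K}q_z(\sigma_z;\lambda_zR')$. The local bound now follows from Lemma~\ref{L:local} and $\en{R'}_{*,z}\le\en{R}_{*,z}+\en{\psi}_{\omega_z}$. To sum it, let $w_z\in V_z$ represent $R$ on $V_z$. Each element lies in $d+1$ patches, so
\begin{equation*}
\sum_z\en{w_z}^2=\Bigl\langle R,\sum_zw_z\Bigr\rangle\le\en{R}_*\Bigl\{(d+1)\sum_z\en{w_z}^2\Bigr\}^{\frac12}.
\end{equation*}
Thus
\begin{equation}\label{E:sum}
\sum_z\en{R}_{*,z}^2\le(d+1)\en{R}_*^2.
\end{equation}
Together with $\en{\psi}\le\en{R}_*$ this gives the remaining estimate.
\end{proof}

For $R=R_\CT$, the term $\en{\psi}$ measures the consistency error of the scheme. Under (C1) or (C2) one can omit both \eqref{E:psi} and the constraints, at the price of a generic constant in the upper bound. Put
\begin{equation*}
\zeta_z=\min_{\sigma\in X_z}q_z(\sigma;\lambda_zR_\CT),\qquad\zeta^2=\sum_z\zeta_z^2.
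\end{equation*}

\begin{LEM}[A purely local upper bound]\label{L:zeta}
If \textup{(C1)} or \textup{(C2)} holds, then $\en{R_\CT}_*\le c\,\zeta$, where $c$ depends only on $d$, $c_S$, and the shape parameters.
\end{LEM}

\begin{proof}
Let $\sigma$ be the sum of the minimizers and $q_K=q_K(\sigma;R_\CT)$, so that $\sum_Kq_K^2\lesssim\zeta^2$. In case (C2) put $\CM=\CT$. Let $I_\CM$ be a quasi-interpolation operator into the lowest order space on $\CM$ with
\begin{equation*}
\norm{v-I_\CM v}_M\le c\min\{\norm{v}_{\widetilde\omega_M},h_M\norm{\nabla v}_{\widetilde\omega_M}\},\qquad
\norm{\nabla I_\CM v}_M\le c\norm{\nabla v}_{\widetilde\omega_M},
\end{equation*}
where $\widetilde\omega_M$ is the union of the elements touching $M$ \cite[Prop.~3.33]{Ver13}. Then $\sum_K[v-I_\CM v]_K^2\le c\en{v}^2$, and \eqref{E:rep} yields $|\pair{R_\CT}{v-I_\CM v}|\le c\,\zeta\en{v}$. This settles case (C1).

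In case (C2) we must also bound $\pair{R_\CT}{I_\CT v}=-\sum_K\vartheta_K(r,\varphi)_K$, where $\varphi=\cd I_\CT v$. We have
\begin{equation*}
(r,\varphi)_K=(r+\Div\sigma,\varphi)_K+(\sigma,\nabla\varphi)_K-(\sigma\cdot\Vn_K,\varphi)_{\partial K}.
\end{equation*}
The gradient of $I_\CT v$ is constant on $K$. The bounds above and the inverse estimate for linear functions give $\norm{\nabla I_\CT v}_K\le c\,h_K^{-1}\hslash_K\en{v}_{\widetilde\omega_K}$, as in \cite[Lemma~2.3]{TV15}. Since $\sigma$ has degree at most $p+2$, the inverse trace inequality \cite{WH03} gives $\norm{\sigma}_{\partial K}\lesssim p\,h_K^{-\frac12}\norm{\sigma}_K$. Hence, by the condition on $\vartheta_K$,
\begin{equation*}
\vartheta_K|(r,\varphi)_K|\le c\,\bigl(h_K\norm{r+\Div\sigma}_K+\norm{\sigma}_K\bigr)\norm{\nabla I_\CT v}_K\le c\,q_K\en{v}_{\widetilde\omega_K}.
\end{equation*}
Summation over $K$ completes the proof.
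\end{proof}

Combining Lemmas~\ref{L:equiv} and \ref{L:local}--\ref{L:zeta} with \eqref{E:sum}, we arrive at the first main result.

\begin{THM}[Parameter- and degree-robust a posteriori error estimates]\label{T:stat}
Assume \textup{(S1)--(S4)}. Let $k,p\ge1$, let $u_\CT\in S^{k,0}_D(\CT)$ be arbitrary, and put $e=u-u_\CT$. Evaluate $\psi$, $\eta$, $\eta_K$, $\theta$, and $\theta_z$ for $R=R_\CT$.

\textup{(a)} The error satisfies the upper bounds
\begin{equation*}
\en{e}\le\eta,\qquad \en{e}+\en{\cd e}_*\le(2+\bar c)\,\eta
\end{equation*}
and the lower bounds
\begin{align*}
\eta&\le c_\flat\bigl[\bar c\,\en{e}+\en{\cd e}_*+\theta\bigr],\\
\eta_K&\le c_\flat\sum_{z\in K}\bigl[\bar c\,\en{e}_{\omega_z}+\en{\cd e}_{*,z}+\en{\psi}_{\omega_z}+\theta_z\bigr].
\end{align*}

\textup{(b)} The purely local estimator satisfies
\begin{equation*}
\zeta\le c_\flat\bigl[\bar c\,\en{e}+\en{\cd e}_*+\theta\bigr],\qquad
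\zeta_z\le c_\flat\bigl[\bar c\,\en{e}_{\omega_z}+\en{\cd e}_{*,z}+\theta_z\bigr].
\end{equation*}
Under \textup{(C1)} or \textup{(C2)} we also have $\en{e}+\en{\cd e}_*\le c^\flat(2+\bar c)\,\zeta$.

The constant $c_\flat$ depends only on $d$ and the shape parameter of $\CT$. The constant $c^\flat$ depends also on $c_S$ and, under \textup{(C1)}, on the shape parameter of $\CM$. In particular, neither depends on $\ep$, $\beta$, $\Va$, $k$, or $p$.
\end{THM}

\begin{REM}[Data errors and cost]
Let $p\ge k$ be so large that the residual formed with the approximate data of \cite{TV15} has degree $p$; the choice $p=2k$ suffices for data of degree $k$. Since $\pi_p$ gives the best approximation, $\theta_K$ is then bounded by a shape-dependent multiple of the data error used there. The additional data term of \cite{TV15} for the interior penalty method does not occur. Unlike the residual indicator, $\eta$ and $\zeta$ require local solves, with $O(p^d)$ unknowns per vertex regardless of $\ep$ and $\beta$.
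\end{REM}

\begin{REM}[Reaction-diffusion equations]
Let $\Va=0$ and $b=\beta$, let $u_\CT$ be the Galerkin solution, and take $p=k$. Then $\psi=0$, the data errors involve only $f$ and $g$, and Theorem~\ref{T:stat} reads
\begin{equation*}
\en{e}^2\le\sum_{K\in\CT}\eta_K^2,\qquad \eta_K\lesssim\sum_{z\in K}\bigl[\en{e}_{\omega_z}+\theta_z\bigr].
\end{equation*}
These are bounds of the type proved in \cite{SV20}, now with a constant independent of the degree.
\end{REM}

\begin{REM}[The residual indicator is not degree-robust]
The change of estimator cannot be avoided. Fix $\CT$, and take $\ep=1$, $\Va=0$, $b=0$, and $g=0$. Let $f=f_k$ be piecewise in $P_k$ and $L^2$-orthogonal to $S^{k,0}_D(\CT)$, with $\norm{f_k}=1$. The Galerkin solution and the data errors vanish, and the estimator of \cite{TV15} is at least $\min_Kh_K$. Yet $f_k\rightharpoonup0$ in $L^2(\Om)$ as $k\to\infty$, so that $\en{e}=\en{f_k}_*\to0$ by compactness.
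\end{REM}

\section{Non-Stationary Convection-Diffusion Equations}

\subsection{Variational Problem}
We now add a time derivative to the equation. Let $f$, $g$, $\Va$, and $b$ be continuous on $[0,T]$ with values in the spaces of (S1) and (S2). We assume (S3) and (S4) at every time, with fixed $\beta$ and $c_b$. Given $u_0\in L^2(\Om)$, the weak solution is the function $u\in L^2(0,T;H^1_D(\Om))$ with $\partial_tu\in L^2(0,T;H^1_D(\Om)^*)$ and $u(0)=u_0$ that satisfies
\begin{equation*}
\pair{\partial_tu}{v}+B(u,v)=\pair{\ell}{v}\qquad\text{for all }v\in H^1_D(\Om)\text{ and almost all }t.
\end{equation*}
For a time interval $I$ we write
\begin{equation*}
\norm{R}_{*,I}^2=\int_I\en{R}_*^2\dx t,\qquad
\norm{v}_{X(I)}^2=\sup_{t\in I}\norm{v(t)}^2+\int_I\en{v}^2\dx t+\norm{\partial_tv+\cd v}_{*,I}^2.
\end{equation*}
The second norm is the error measure of \cite[Thm.~3.6]{TV15}.

\subsection{Discretization}
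Let $0=t_0<\dots<t_{N_\CI}=T$, $I_n=[t_{n-1},t_n]$, and $\tau_n=t_n-t_{n-1}$. At time $t_n$ we are given a finite element function $u^n$. We only require that $u^{n-1}$ and $u^n$ both belong to $S^{k,0}_D(\widetilde\CT_n)$ for a partition $\widetilde\CT_n$ as in Subsection~\ref{P:disc}, for instance a common refinement of their meshes. The element sizes of these meshes need not be comparable, so the transition condition of \cite[\S3.2]{TV15} is not imposed. The $u^n$ may come from the stabilized $\theta$-schemes considered there or from any other method. Their piecewise affine interpolant in time is $u_\CI$.

On each $I_n$ we choose time-independent approximations of $f$, $g$, $\Va$, and $b$ in the spaces of (S1) and (S2), such as those used by the scheme. They define $B^n$ and $\ell^n$ in the same way as the exact data define $B$ and $\ell$.

\subsection{A Posteriori Error Estimates}
Put $e=u-u_\CI$ and $R_\CI=\ell-\partial_tu_\CI-B(u_\CI,\cdot)$. The next lemma is a version of \cite[Prop.~6.14]{Ver13}.

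\begin{LEM}[Equivalence of error and residual]\label{L:equiv-t}
With $Z^2=\norm{u_0-u^0}^2+\norm{R_\CI}_{*,[0,T]}^2$ we have
\begin{equation*}
\norm{e}_{X([0,T])}\le(2+\bar c)Z,\qquad \norm{R_\CI}_{*,I_n}\le(1+\bar c)\norm{e}_{X(I_n)}.
\end{equation*}
\end{LEM}

\begin{proof}
Test $\partial_te+B(e,\cdot)=R_\CI$ with $e$. By \eqref{E:B} and Young's inequality, $\norm{e(t)}^2+\int_0^t\en{e}^2\le Z^2$ for all $t$. Again by \eqref{E:B},
\begin{equation*}
\en{\partial_te+\cd e-R_\CI}_*\le\bar c\,\en{e}.
\end{equation*}
This proves the second claim. It also gives $\norm{e}_{X([0,T])}^2\le(2+(1+\bar c)^2)Z^2$, which implies the first.
\end{proof}

On $I_n$ we expand the residual about the midpoint $\bar t_n$:
\begin{equation*}
R_\CI(t)=R^n_0+\frac{t-\bar t_n}{\tau_n}R^n_1+R_D(t),
\end{equation*}
where
\begin{align*}
R_0^n&=\ell^n-\tau_n^{-1}(u^n-u^{n-1})-\tfrac12B^n(u^n+u^{n-1},\cdot),\\
R_1^n&=-B^n(u^n-u^{n-1},\cdot),\\
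R_D&=\ell-\ell^n-(B-B^n)(u_\CI,\cdot).
\end{align*}
The term $R_D$ is the temporal data residual of \cite{TV15}. Both $R^n_0$ and $R^n_1$ have the form \eqref{E:R} on $\widetilde\CT_n$. Applying \eqref{E:eta} on this partition with any degree $p\ge1$, we define
\begin{equation*}
\eta_n^2=\tau_n\bigl[\eta(R_0^n)^2+\tfrac1{12}\eta(R_1^n)^2\bigr],\qquad
\theta_n^2=\tau_n\bigl[\theta(R_0^n)^2+\tfrac1{12}\theta(R_1^n)^2\bigr].
\end{equation*}

\begin{LEM}[Bounds for the space-time residual]\label{L:res-t}
For every $n$ we have
\begin{equation*}
\norm{R_\CI-R_D}_{*,I_n}\le\eta_n\le c\,\bigl[\norm{R_\CI-R_D}_{*,I_n}+\theta_n\bigr],
\end{equation*}
where $c$ depends only on $d$ and the shape parameter of $\widetilde\CT_n$.
\end{LEM}

\begin{proof}
The dual norm is Hilbertian, and $t-\bar t_n$ has mean value zero on $I_n$. Therefore
\begin{equation*}
\norm{R_\CI-R_D}_{*,I_n}^2=\tau_n\bigl[\en{R_0^n}_*^2+\tfrac1{12}\en{R_1^n}_*^2\bigr].
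\end{equation*}
Lemma~\ref{L:res} requires no Galerkin orthogonality, so it applies to both terms.
\end{proof}

Lemmas~\ref{L:equiv-t} and \ref{L:res-t} and the triangle inequality give the second main result.

\begin{THM}[Parameter- and degree-robust a posteriori error estimates]\label{T:nonstat}
Under the assumptions of this section, the error satisfies the upper bound
\begin{equation*}
\norm{u-u_\CI}_{X([0,T])}\le(2+\bar c)\Biggl\{\norm{u_0-u^0}^2+\Biggl[\Bigl(\sum_{n=1}^{N_\CI}\eta_n^2\Bigr)^{\frac12}+\norm{R_D}_{*,[0,T]}\Biggr]^2\Biggr\}^{\frac12}
\end{equation*}
and, for $1\le n\le N_\CI$, the lower bound
\begin{equation*}
\eta_n\le c_\flat\bigl[(1+\bar c)\norm{u-u_\CI}_{X(I_n)}+\norm{R_D}_{*,I_n}+\theta_n\bigr].
\end{equation*}
The constant $c_\flat$ depends only on $d$ and the shape parameter of $\widetilde\CT_n$. It does not depend on $\ep$, $\beta$, $\Va$, the polynomial degrees, the stabilization, the final time, the time steps, or the amount of coarsening.
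\end{THM}

\end{document}
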